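# Generic uniqueness and strong convergence for a PDE-constrained minimisation problem in $L^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a model of fluorescent optical tomography, Katzourakis proved that minimisers of an $L^p$ boundary misfit converge, weakly and along a subsequence, to a minimiser of the $L^\infty$ misfit. We prove that, for a Lipschitz diffusion matrix and generic boundary data, the $L^\infty$ minimiser is unique and takes at most two values on the illuminated region. The whole family of $L^p$ minimisers converges to it strongly, and the multipliers converge too. Some data must be excluded: we construct a constant-coefficient example in which the $L^p$ minimisers are unique and have no weak limit. We also obtain necessary and sufficient optimality conditions and a sharp convergence rate for measurable coefficients.

## 1. Introduction

### 1.1 The problem

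In the model of [K1], each of $N$ experiments produces an excitation field $u_j$, independent of the unknown dye concentration $\xi\ge0$. The emission field $v_j$ solves
$$-\operatorname{div}(B\nabla v_j)+\ell v_j=\xi w_j\ \text{ in }\Omega,\qquad B\nabla v_j\cdot \mathrm n+\gamma v_j=0\ \text{ on }\partial\Omega .$$
We identify $\mathbb R^2$ with $\mathbb C$. The function $\ell$ represents the matrix $\mathrm L$ of [K1], and $w_j=\mathrm Mu_j$. Write $T_j\xi=v_j|_{\partial\Omega}$.

Our standing assumptions are:

- $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded Lipschitz domain, and $\gamma>0$. (Connectedness is used only in Theorems A and C.)
- $B$ is real, symmetric, bounded, measurable and uniformly elliptic.
- $\ell\in L^\infty(\Omega;\mathbb C)$ with $\operatorname{Re}\ell\ge a_0>0$, and $w_j\in L^d(\Omega;\mathbb C)$ for some $d>n/2$.
- $\Gamma_j\subset\partial\Omega$ are Borel sets of positive measure, with normalised surface measures $\sigma_j$. The data are $g_j\in L^\infty(\Gamma_j;\mathbb C)$, with norm $\|g\|=\sum_j\|g_j\|_\infty$.

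In [K1] one has $n\ge3$, $\partial\Omega\in C^1$, $B\in\mathrm{VMO}$ and $w_j\in L^n$.

The norms $\|\cdot\|_p$ refer to $\sigma_j$ or to normalised Lebesgue measure. As in [K1], put $\|f\|_{(p)}=\|(|f|^2+p^{-2})^{1/2}\|_p$. Fix $q_0\ge2$ with $1/q_0+1/d<2/n$. For $p\ge q_0$ we minimise
$$J_p(\xi)=\sum_j\|T_j\xi-g_j\|_{(p)}+\alpha\|\xi\|_{(p)},\qquad J_\infty(\xi)=\sum_j\|T_j\xi-g_j\|_\infty+\alpha\|\xi\|_\infty$$
over $0\le\xi\le M$, in either of the two regimes of [K1]:
$$\text{(P)}\quad \alpha>0,\ M=\infty;\qquad\qquad \text{(C)}\quad \alpha=0,\ 0<M<\infty .$$

Let $m_p$ and $m_\infty$ be the infima, and let $\xi_p$ be any minimiser of $J_p$. The *height* of $\xi$ is $\|\xi\|_\infty$ in (P) and $M$ in (C). Similarly, put $t_p=\|\xi_p\|_{(p)}$ in (P) and $t_p=M$ in (C). With $r_j=T_j\xi_p-g_j$, the multipliers of [K1] are
$$\nu_{p,j}=\frac{(|r_j|^2+p^{-2})^{p/2-1}\,r_j}{\|r_j\|_{(p)}^{p-1}}\,\sigma_j,\qquad \mu_p=\frac{(\xi_p^2+p^{-2})^{p/2-1}\,\xi_p}{|\Omega|\,\|\xi_p\|_{(p)}^{p-1}},$$
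together with the adjoint states $\psi[\nu_{p,j}]$. Here $\psi[\nu]$ solves the adjoint equation with Robin datum $\nu$ (Lemma 1). The multiplier for the $u_j$-equation is determined by $\xi$ and $\psi$, and is not needed. For $\nu=(\nu_1,\dots,\nu_N)$ define the *switching function*
$$\Phi[\nu]=\sum_j\operatorname{Re}\big(w_j\overline{\psi[\nu_j]}\big).$$

Finally, let $\Omega_*=\{\sum_j|w_j|>0\}$ be the illuminated region. The values of $\xi$ outside $\Omega_*$ do not affect the states.

### 1.2 Previously known results

The best result I know for this problem is the main theorem of [K1]. It states that minimisers exist and that, along a subsequence, $m_p\to m_\infty$ and $\xi_p$ converges weakly to a minimiser of $J_\infty$. That paper also derives necessary conditions for this limit, with rescaled adjoint states in $BV$. It does not address uniqueness, strong convergence of $\xi_p$, convergence of the whole family, or rates. The same approximation scheme is used in [K2], for $\xi$-dependent coefficients with a penalty on $D^2\xi$, and for other constrained supremal problems in [ClK, ChK].

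Optimality conditions for elliptic control problems with sup-norm costs appear in [GR, CIK]. It is classical that an optimal control is bang-bang wherever its switching function is nonzero; see for instance [DH]. Baire category arguments for bang-bang properties are also well established [BP].

The closest genericity theorem is due to Domínguez Corella and Wachsmuth [DW]. They show that $J(\xi)-\int f\xi$ has a unique, bang-bang minimiser for generic $f\in L^\infty(\Omega)$. This changes the functional by an arbitrary interior term. We keep the functional and vary only the boundary data. These see $\xi$ only through a compact operator, whose kernel is often infinite-dimensional. The resulting statement is false for general compact operators, such as $T\xi=\int\xi$, so its proof has to use the PDE.

### 1.3 New results

**Theorem A (main theorem).** *Let $B$ be Lipschitz, and assume one of the following:*

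*(i) the $\Gamma_j$ are relatively open, and $\mathcal G_j=C(\overline{\Gamma_j};\mathbb C)$;*

*(ii) $\partial\Omega\in C^{1,1}$, the $\Gamma_j$ are arbitrary, and $\mathcal G_j=L^\infty(\Gamma_j;\mathbb C)$.*

*Fix either regime and any value of its parameter. For all $g$ in a dense $G_\delta$ subset of $\mathcal G=\prod_j\mathcal G_j$ the following hold.*

1. *There are $t\ge0$ and a measurable $E\subset\Omega_*$ such that every minimiser of $J_\infty$ has height $t$ and equals $t1_E$ a.e. on $\Omega_*$.*
2. *As $p\to\infty$, without passing to a subsequence, $\xi_p\to t1_E$ strongly in $L^q(\Omega_*)$ for every $q<\infty$. In (P) the convergence holds in $L^q(\Omega)$. The states converge strongly in $H^1(\Omega)\cap C(\overline\Omega)$.*
3. *Also without a subsequence, $\nu_p$ converges weakly\*, and $\psi[\nu_{p,j}]$ converges weakly in $W^{1,a}$ for $1<a<n/(n-1)$. In (P), $\mu_p$ converges strongly in $L^1(\Omega)$.*

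To describe what holds for all data, we need some notation. Let $\mathcal A$ be the set of pairs $(\xi,t)$ with $0\le\xi\le t$, where $t\in[0,\infty)$ in (P) and $t=M$ in (C). Put
$$J(\xi,t)=\sum_j\|T_j\xi-g_j\|_\infty+\alpha t.$$
The minimisers of $J$ on $\mathcal A$, called *optimal pairs*, are the minimisers of $J_\infty$ together with their heights.

Let $\Sigma_j\subset\partial\Omega\times\mathbb C$ be the support of the image of $\sigma_j$ under $x\mapsto(x,g_j(x))$. This set is compact, and for continuous $v$,
$$\|v-g_j\|_\infty=\max_{(x,z)\in\Sigma_j}|v(x)-z|.$$
Write $\langle\pi,f\rangle=\operatorname{Re}\int f\,d\bar\pi$. Consider complex measures $\pi_j$ on $\Sigma_j$ of total variation at most $1$. Let $\nu_j$ be their projections to $\partial\Omega$, and put $\Phi=\Phi[\nu]$ and $\Phi^-=\max(-\Phi,0)$. The optimality conditions are:

- **(K1)** $\langle\pi_j,T_j\xi-z\rangle=\|T_j\xi-g_j\|_\infty$ for every $j$.
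- **(K2)** $\xi=t$ a.e. on $\{\Phi<0\}$, and $\xi=0$ a.e. on $\{\Phi>0\}$.
- **(K3)** In (P) only: $\int_\Omega\Phi^-\le\alpha$, with equality if $t>0$.

**Theorem B (all data, measurable coefficients).** *Under the standing assumptions, $J_p$ and $J_\infty$ have minimisers, $\xi_p$ is unique in (P), and $m_p\to m_\infty$. Moreover:*

1. *A pair in $\mathcal A$ is optimal if and only if (K1)–(K3) hold for some $\pi$. Such a $\pi$, called a multiplier, then works for every optimal pair.*
2. *Every sequence $p\to\infty$ has a subsequence along which $t_p\to t$, $\xi_p\rightharpoonup\xi$ in every $L^q$ with $q<\infty$, and $\nu_p\overset{*}{\rightharpoonup}\nu$. Here $(\xi,t)$ is optimal and $\nu$ is the projection of a multiplier. With no rescaling, $\psi[\nu_{p,j}]\rightharpoonup\psi[\nu_j]$ in $W^{1,a}$ for $1<a<n/(n-1)$. In (P), $\alpha\mu_p\to\Phi^-$ in $L^1$.*
3. *For every multiplier and every $q<\infty$, the whole family satisfies $\xi_p-t_p1_{\{\Phi<0\}}\to0$ in $L^q(\{\Phi\ne0\})$.*
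4. *Suppose each $g_j$ is Hölder continuous and $\sigma_j(B_r(x))\ge cr^{n-1}$ for $x\in\Gamma_j$ and $r\le1$. Then*
$$|m_p-m_\infty|+\int_\Omega|\Phi|\,\big|\xi_p-t_p1_{\{\Phi<0\}}\big|\le C\,\frac{\log p}{p}.$$

**Theorem C (all data, analytic coefficients).** *Let $B,\ell,w_j$ be real-analytic in the open set $\Omega$, and fix any $g$.*

1. *In (P), for each $\alpha$ there is a nonempty open set $E$ such that every minimiser is a multiple of $1_E$, and $\xi_p-t_p1_E\to0$ in every $L^q$, $q<\infty$. For all but countably many $\alpha$, the minimiser is unique and the whole family $\xi_p$ converges to it in these spaces.*
2. *In (C), suppose that $m_\infty$ exceeds the infimum of the misfit over all of $L^\infty(\Omega;\mathbb R)$. Then the minimiser is unique, has the form $M1_E$, and is the limit of $\xi_p$ in every $L^q$, $q<\infty$.*

**Theorem D (sharpness).** *Let $\Omega$ be the unit ball, $B=I$, $\ell=\gamma=N=1$ and $\Gamma_1=\partial\Omega$.*

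1. *There are a positive polynomial $w$ and a continuous $g$ such that, in (P) with $\alpha=2$, the integral $\int_\Omega\xi_p$ has no limit as $p\to\infty$.*
2. *There are a nowhere vanishing $w\in C^\infty(\overline\Omega)$ and a continuous $g$ such that, for all small $\alpha>0$, the set of minimisers of $J_\infty$ is infinite-dimensional.*
3. *The rate $\log p/p$ in Theorem B is optimal.*

Thus the exceptional sets in Theorems A and C cannot be removed, and "analytic" cannot be replaced by "smooth" in Theorem C. The Lipschitz assumption in Theorem A is used only for unique continuation. I do not know whether $B\in\mathrm{VMO}$ suffices there.

Theorem B rests on standard convex duality. The main new argument is the density construction in Section 5.

## 2. The state and adjoint equations

The form
$$b(v,y)=\int_\Omega (B\nabla v\cdot\nabla\bar y+\ell v\bar y)+\gamma\int_{\partial\Omega}v\bar y$$
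is bounded and coercive on $H^1(\Omega;\mathbb C)$. Let $G(f,F)$ be the solution of $b(v,y)=\int_\Omega (f\bar y+F\cdot\nabla\bar y)$ for all $y\in H^1$. Put $Gf=G(f,0)$, so that $v_j=G(\xi w_j)$.

We use Nittka's theorem [N, Theorem 3.14]: for real $\ell$ and $s>n/2$, the operator $G$ maps $L^s\times L^{2s}$ boundedly into $H^1\cap C^{0,\beta}(\overline\Omega)$ for some $\beta>0$.

This extends to complex $\ell$. Let $G_0$ be the operator for $\operatorname{Re}\ell$. The equation becomes
$$v+G_0\big(\mathrm i(\operatorname{Im}\ell)v\big)=G_0(f,F).$$
The left side is a compact perturbation of the identity on $C(\overline\Omega)$, and it is injective by coercivity. It is therefore invertible, and the same equation gives the Hölder bound.

It follows that $T_j:L^{q_0}\to C(\partial\Omega)$ is compact. Since $\|Gf\|_{H^1}^2\le C\|f\|_{L^1}\|Gf\|_\infty$, weak convergence of $\xi$ in $L^{q_0}$ implies strong convergence of the states in $H^1\cap C(\overline\Omega)$.

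For a complex measure $\nu$ on $\partial\Omega$, define $\psi[\nu]$ by Stampacchia's duality method:
$$\int_\Omega f\,\overline{\psi[\nu]}=\int_{\partial\Omega}Gf\,d\bar\nu\qquad(f\in L^s,\ s>n/2).\tag{1}$$

**Lemma 1.** *For $1<a<n/(n-1)$ we have $\|\psi[\nu]\|_{W^{1,a}}\le C_a|\nu|(\partial\Omega)$. Also $b(y,\psi[\nu])=\int y\,d\bar\nu$ for all $y\in C^1(\overline\Omega)$. For $N$-tuples of measures,*
$$\sum_j\langle\nu_j,T_j\xi\rangle=\int_\Omega\Phi[\nu]\,\xi,\tag{2}$$
*and $\nu^k\overset{*}{\rightharpoonup}\nu$ implies $\Phi[\nu^k]\to\Phi[\nu]$ strongly in $L^{q_0'}$.*

*Proof.* Suppose first that $\nu$ has bounded density. Let $\psi\in H^1$ be the Lax–Milgram solution of $b(y,\psi)=\int y\,d\bar\nu$. Taking $y=G(f,F)$ gives
$$\int_\Omega (f\bar\psi+F\cdot\nabla\bar\psi)=\int G(f,F)\,d\bar\nu .$$
Thus $\psi=\psi[\nu]$, and in this case (1) holds also for $f\in L^2$. The estimate follows by duality, with $2s=a'$. A general $\nu$ is a weak\* limit of bounded densities with bounded mass, and both assertions pass to the limit.

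Identity (2) is (1) with $f=\xi w_j$. It says that $\nu\mapsto\Phi[\nu]$ is the adjoint of a compact operator, which gives the last claim. ∎

## 3. Proofs of Theorems B and C

Give $\mathcal A_R=\{(\xi,t)\in\mathcal A:t\le R\}$ the weak\* topology in $\xi$. It is compact and metrisable, and $T_j$ and $J$ are continuous on it. So optimal pairs exist, and the sets
$$\mathcal K_j(R)=\{T_j\xi-g_j:0\le\xi\le R\}$$
are compact in $L^\infty(\Gamma_j)$.

Minimisers of $J_p$ exist by the direct method. The function $\|\xi\|_{(p)}$ is the $L^p$ norm of the vector $(\xi,1/p)$, so it is strictly convex. Hence $\xi_p$ is unique in (P).

**Lemma 2.** *Let $p\to\infty$ along a sequence, and let $\eta_p$ be admissible with $J_p(\eta_p)\le m_p+o(1)$. Put $s_p=\|\eta_p\|_{(p)}$ in (P), $s_p=M$ in (C), and $\hat\eta_p=\min(\eta_p,s_p)$. Then $s_p$ is bounded, and*
$$\|\eta_p-\hat\eta_p\|_q\le qs_p/p\qquad(1\le q\le p).$$
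*Both $m_p$ and $J(\hat\eta_p,s_p)$ tend to $m_\infty$. In particular, every cluster point of $(\hat\eta_p,s_p)$ is optimal.*

*Proof.* Since $\|f\|_{(p)}\le\|f\|_\infty+1/p$, we have
$$m_p\le m_\infty+(N+\alpha)/p.\tag{3}$$
So $s_p\le R$ for some $R$. For $x\ge1$, Bernoulli's inequality gives $(x-1)^q\le(q/p)^qx^p$. Apply this to $x=\eta_p/s_p$ and integrate to obtain the truncation estimate.

By Dini's theorem,
$$\Delta_p:=\sum_j\max_{r\in\mathcal K_j(R)}(\|r\|_\infty-\|r\|_p)\to0 .$$
The truncation estimate with $q=q_0$ gives
$$m_\infty\le J(\hat\eta_p,s_p)\le J_p(\eta_p)+C/p+\Delta_p.\tag{4}$$
Together with (3), this proves the lemma. ∎

**Proof of Theorem B.** For any $(\xi,t)\in\mathcal A$ and $\Phi\in L^1$,
$$\int\Phi\xi+\alpha t=\int|\Phi|\,\big|\xi-t1_{\{\Phi<0\}}\big|+t\Big(\alpha-\int\Phi^-\Big).\tag{5}$$
With (2), this yields for every $\pi$
$$\begin{aligned}J(\xi,t)={}&\sum_j\big(\|T_j\xi-g_j\|_\infty-\langle\pi_j,T_j\xi-z\rangle\big)+\int|\Phi|\,\big|\xi-t1_{\{\Phi<0\}}\big|\\&+t\Big(\alpha-\int\Phi^-\Big)-\sum_j\langle\pi_j,z\rangle .\end{aligned}\tag{6}$$

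*Sufficiency.* The first two terms of (6) are nonnegative, and they vanish exactly when (K1) and (K2) hold. Condition (K3) says that $t$ minimises the third term. So (K1)–(K3) imply optimality, and every other optimal pair satisfies them with the same $\pi$. For a multiplier $\pi$ and every $(\xi,t)\in\mathcal A$ we also obtain
$$J(\xi,t)\ \ge\ \sum_j\langle\pi_j,T_j\xi-z\rangle+\alpha t\ \ge\ m_\infty+\int|\Phi|\,\big|\xi-t1_{\{\Phi<0\}}\big|.\tag{7}$$

*Necessity and part 2.* Let $\pi_{p,j}$ be the image of $\nu_{p,j}$ under $x\mapsto(x,g_j(x))$. Its total variation is at most $1$ by Hölder's inequality. Put $\Phi_p=\Phi[\nu_p]$. By Lemmas 1 and 2, along a subsequence $t_p\to t$, $\xi_p\rightharpoonup\xi$, $\pi_p\overset{*}{\rightharpoonup}\pi$ and $\Phi_p\to\Phi$ in $L^{q_0'}$. The pair $(\xi,t)$ is optimal, and the adjoint states converge as stated.

The quantities $\nu_{p,j}$ and $\mu_p$ are derivatives of the convex function $\|\cdot\|_{(p)}$, whose value at $0$ is $1/p$. Therefore
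$$\langle\pi_{p,j},T_j\xi_p-z\rangle\ge\|T_j\xi_p-g_j\|_{(p)}-\tfrac1p,\qquad\int\mu_p\xi_p\ge\|\xi_p\|_{(p)}-\tfrac1p .$$
The first inequality gives (K1) in the limit.

Minimality of $\xi_p$ gives $\int(\Phi_p+\alpha\mu_p)(\eta-\xi_p)\ge0$ for all admissible $\eta$. In (C) this passes to the limit and yields (K2).

In (P) it says that $\Phi_p+\alpha\mu_p\ge0$, with equality where $\xi_p>0$. Since $\mu_p$ vanishes exactly where $\xi_p$ does,
$$\alpha\mu_p=\Phi_p^-.\tag{8}$$
Thus $\alpha\mu_p\to\Phi^-$ in $L^1$. As $\int\mu_p\le1$, we get $\int\Phi^-\le\alpha$. Moreover
$$\int\Phi_p\xi_p=-\alpha\int\mu_p\xi_p\le-\alpha(t_p-1/p),$$
so $\int\Phi\xi+\alpha t\le0$. Now (5) gives (K2) and (K3). Hence $\pi$ is a multiplier, and parts 1 and 2 follow.

*Part 3.* Apply (7) to $(\hat\xi_p,t_p)$. By Lemma 2, the uniformly bounded functions $\hat\xi_p-t_p1_{\{\Phi<0\}}$ tend to zero in measure on $\{\Phi\ne0\}$. The truncation estimate completes the proof.

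*Part 4.* The elements $r$ of $\mathcal K_j(R)$ are uniformly Hölder with some exponent $\beta$. So $|r|\ge\|r\|_\infty-C/p$ on the intersection of $\Gamma_j$ with some ball of radius $p^{-1/\beta}$ centred in $\Gamma_j$. Hence
$$\|r\|_p\ge(\|r\|_\infty-C/p)\,\big(cp^{-(n-1)/\beta}\big)^{1/p},$$
and $\Delta_p\le C\log p/p$. Conclude by (3), (4), (7) and the truncation estimate. ∎

**Proof of Theorem C.** Fix a multiplier. Each $\psi[\nu_j]$ solves a homogeneous elliptic equation with analytic coefficients in $\Omega$, so $\Phi$ is analytic. Thus either $\Phi\equiv0$ or $\Phi\ne0$ a.e.

Consider (P). If $\int\Phi^-<\alpha$, all optimal heights vanish by (K3). Then $t_p\to0$ and we take $E=\Omega$. Otherwise $E=\{\Phi<0\}$ is nonempty and $\Phi\ne0$ a.e., so (K2) and Theorem B(3) give the first assertion.

Let $t,t'$ be optimal heights for parameters $\alpha<\alpha'$. Adding the two minimality inequalities gives $t\ge t'$. The optimal heights for each $\alpha$ form an interval, and these intervals therefore have disjoint interiors. Only countably many can be nondegenerate. For every other $\alpha$ the minimiser is unique, and $t_p$ converges to its height.

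Consider (C). If $\Phi\equiv0$, then (2) and (6) give, for every real $\xi\in L^\infty$,
$$\sum_j\|T_j\xi-g_j\|_\infty\ge-\sum_j\langle\pi_j,z\rangle=m_\infty .$$
This contradicts the hypothesis. So $\Phi\ne0$ a.e., and we conclude as before. ∎

## 4. Switching functions realise all sign patterns

In Sections 4 and 5 we assume the hypotheses of Theorem A.

We use the strong unique continuation theorem [H, Theorem 17.2.6] in the following form. Let $B$ be real, Lipschitz and elliptic on a connected open set. Let $y\in H^2_{\rm loc}$ be complex-valued with $|B:D^2y|\le C(|y|+|\nabla y|)$. If $\|y\|_{L^2(B_r(x_0))}=O(r^k)$ for every $k$, then $y\equiv0$.

Results like the next lemma are known [AE, LW, L], and the flattening idea is from [AE]. We include a proof because $\ell$ is complex.

**Lemma 3.** *Let $K\subset\Omega$ be a finite union of disjoint closed balls. Let $f\in L^2$ vanish outside $K$, and let $0\ne\rho\in\mathcal G_j$. If $v=Gf$ vanishes a.e. on $\{\rho\ne0\}\cap\Gamma_j$, then $v=0$ in $\Omega\setminus K$.*

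*Proof.* The set $\Omega\setminus K$ is connected, so it suffices to show that $v$ vanishes near one boundary point.

In case (i), $v$ vanishes on an open piece of $\partial\Omega$. Extend $v$ by zero across this piece, and extend $B$ as a Lipschitz elliptic matrix. By the Robin condition, the extension is a weak solution in a small ball. It vanishes on an open subset, and hence on the whole ball.

In case (ii), flatten the boundary near a density point of $\{v=0\}\subset\partial\Omega$, and take this point as the origin. In a half-ball we obtain an equation of the same form, with $(B\nabla v)_n=\gamma(x')v$ on $\{x_n=0\}$. The new $B$ and $\gamma$ are Lipschitz.

For a Lipschitz function $h(x')$ put $\mathcal Eh=x_n(\vartheta_{x_n}*h)(x')$, where $\vartheta_s$ is a standard mollifier. The first derivatives of $\vartheta_{x_n}*h$ are bounded, and its second derivatives are $O(1/x_n)$. So $\mathcal Eh\in C^{1,1}$, and on $\{x_n=0\}$ we have $\mathcal Eh=0$ and $\nabla\mathcal Eh=he_n$.

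Change variables by $x_k\mapsto x_k-\mathcal E(B_{kn}/B_{nn})$ for $k<n$. This fixes the hyperplane and makes $B_{kn}=0$ on it. In the new variables, $y=e^{-\mathcal E(\gamma/B_{nn})}v$ has zero conormal derivative. It solves an equation with principal part $\operatorname{div}(B\nabla\,\cdot)$ and bounded lower-order coefficients.

Extend $y$ evenly, $B_{kn}$ oddly for $k<n$, and the other entries of $B$ evenly. The extended $B$ is Lipschitz, and $y$ solves an equation of the same type in a full ball. In particular $y\in W^{2,a}_{\rm loc}$ for all $a<\infty$.

Suppose that $y$ does not vanish near $0$. Normalise $y(r\,\cdot)$ in $L^2(B_1)$. By interior estimates, every sequence $r\to0$ has a subsequence along which these functions converge in $C^1_{\rm loc}(B_1)$. The limit $Y$ solves $B(0):D^2Y=0$. It is even in $x_n$, and it vanishes on $\{x_n=0\}$ because $0$ is a density point. It is thus an analytic solution with zero Cauchy data, so $Y=0$.

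Consequently $\|y\|_{L^2(B_{r/2})}=o(\|y\|_{L^2(B_r)})$. So $y$ vanishes to infinite order at $0$, contradicting strong unique continuation. ∎

**Lemma 4.** *Let $0\ne\rho_j\in\mathcal G_j$ for each $j$, let $F\subset\Omega$ be measurable, and let $\eta>0$. There are $\varphi_j\in C(\partial\Omega;\mathbb C)$ such that*
$$(1-2\cdot1_F)\,\Phi\big[(\rho_j\varphi_j\sigma_j)_j\big]>0$$
*on $\Omega_*$, outside a set of measure less than $\eta$.*

*Proof.* We show that the complex vector space
$$X_j=\{\psi[\rho_j\varphi\sigma_j]:\varphi\in C(\partial\Omega;\mathbb C)\}$$
is dense in the measurable functions on $\Omega$, for convergence in measure. The lemma follows by approximating $(1-2\cdot1_F)w_j$, because $\Phi$ then approximates $(1-2\cdot1_F)\sum_j|w_j|^2$ in measure.

It suffices to approximate $h\in C(\overline\Omega)$. By Vitali's covering theorem, choose finitely many balls $D$ of radius at most $\varepsilon$, with disjoint closures in $\Omega$, whose closed union $K$ satisfies $|\Omega\setminus K|<\varepsilon$.

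Let $c_D$ be the value of $h$ at the centre of $D$, and let $b_D$ be the volume part of $b$ over $D$. Define $y\in c_D+H^1_0(D)$ by $b_D(\zeta,y)=0$ for all $\zeta\in H_0^1(D)$. Testing with $\zeta=y-c_D$ and using Poincaré's inequality gives
$$\|y-c_D\|_{L^2(D)}\le C\varepsilon^2|c_D||D|^{1/2}.$$
So $\|y-h\|_{L^2(K)}\to0$ as $\varepsilon\to0$.

It remains to show that $y$ lies in the $L^2(K)$-closure of $X_j$. We use the duality argument of Lax and Malgrange for Runge approximation. Let $f\in L^2(K)$ be orthogonal to $X_j$, and put $v=Gf$. By (1), $v\bar\rho_j=0$ a.e. on $\Gamma_j$. Lemma 3 gives $v=0$ outside $K$, so $v\in H^1_0(D)$ for each $D$. Testing the equation for $v$ with an $H^1(\Omega)$-extension of $y$ gives
$$\int_Kf\bar y=\sum_Db_D(v,y)=0.\qquad∎$$

## 5. Proof of Theorem A

For $t_0\ge0$ and measurable $E\subset\Omega_*$, put
$$Q_{t_0,E}(\xi,t)=|t-t_0|+\int_{\Omega_*}|\xi-t1_E|=|t-t_0|+\int_E(t-\xi)+\int_{\Omega_*\setminus E}\xi .$$
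The second expression shows that $Q_{t_0,E}$ is continuous on each $\mathcal A_R$.

Let $U_\tau$ be the set of $g\in\mathcal G$ for which there exist $t_0$ and $E$ such that $Q_{t_0,E}<\tau$ at every optimal pair.

The set $U_\tau$ is open. Indeed, changing $g$ to $g'$ changes $J$ by at most $\|g-g'\|$. So if $g^k\to g$, optimal pairs for $g^k$ have bounded heights, and their cluster points are optimal for $g$.

**Proposition 5.** *$U_\tau$ is dense in $\mathcal G$ for every $\tau>0$.*

The idea is to construct a multiplier first, and then nearby data to which it belongs. We identify a density $\rho_j$ with the measure $\rho_j\sigma_j$ and with its image on $\Sigma_j$. If $\int|\rho_j|\,d\sigma_j=1$, then (K1) is equivalent to
$$T_j\xi-g_j=\|T_j\xi-g_j\|_\infty\,\frac{\rho_j}{|\rho_j|}\quad\text{a.e. on }\{\rho_j\ne0\}.\tag{9}$$

*Proof.* The set $T_j(L^\infty)$ is $\sigma$-compact in the infinite-dimensional Banach space $\mathcal G_j$, and hence meagre. So it suffices to approximate data with $g_j\notin T_j(L^\infty)$ for all $j$. Fix such a $g$, and fix $0<\varepsilon<1/(5N)$.

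Put $R=(\|g\|+1)/\alpha$ in (P) and $R=M$ in (C). This bounds the optimal heights for all data within distance $1$ of $g$. By compactness there are $c_0,C_0>0$ with $c_0\le\|r\|_\infty\le C_0$ on each $\mathcal K_j(R)$. For $\kappa\in(0,1)$ put
$$a_-=(\kappa^{-1}-1)^{1/2},\qquad a_+=(\kappa^{-4}-1)^{1/2},$$
and fix $\kappa$ so close to $1$ that $C_0a_+<\varepsilon$.

**Step 1: densities of mass $\kappa$.** For $\Lambda>0$, minimise
$$\alpha t+\sum_j\Big(\kappa e_j+\frac\Lambda2\int\big((|T_j\xi-g_j|-e_j)^+\big)^2d\sigma_j\Big)$$
over $(\xi,t)\in\mathcal A$ and $e_j\ge0$. Comparison with $\xi=0$ shows that the infimum is at most $\|g\|$. By compactness it is attained, with $t\le R$ and $e_j\le\|g\|/\kappa$.

Put $r_j=T_j\xi-g_j$ at a minimiser. The functions $(|r_j|-e_j)^+$ lie in a compact subset of $L^\infty$ that does not depend on $\Lambda$. They tend to $0$ in $L^2$ as $\Lambda\to\infty$, and therefore also in $L^\infty$. Fix $\Lambda$ so that
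$$\|(|r_j|-e_j)^+\|_\infty<\min(\varepsilon,c_0)\quad\text{for all }j.$$
Then $e_j>0$.

Let $\hat r_j$ be the pointwise projection of $r_j$ onto the closed disc of radius $e_j$, and put $\rho_j=\Lambda(r_j-\hat r_j)$. Both functions belong to $\mathcal G_j$, and
$$\|\hat r_j-r_j\|_\infty<\varepsilon,\qquad|\hat r_j|\le\min(e_j,C_0),\qquad\hat r_j=e_j\frac{\rho_j}{|\rho_j|}\ \text{ on }\{\rho_j\ne0\}.\tag{10}$$

Differentiating in $e_j$ gives $\int|\rho_j|\,d\sigma_j=\kappa$. Put $\Phi_0=\Phi[\rho]$. Differentiating in $(\xi,t)$ shows that this pair minimises $\int\Phi_0\xi+\alpha t$ on $\mathcal A$. By (5), it satisfies (K2) and (K3) with $\Phi_0$.

We say that we are in the *critical case* if the regime is (P) and $\int\Phi_0^-=\alpha$. In the remaining case of (P), we have $\int\Phi_0^-<\alpha$ and $t=0$.

**Step 2: removing most of the zero set.** On the set $\{\Phi_0=0\}$, indicator functions are weak\* dense among functions with values in $[0,1]$. By (K2) we can therefore choose $F$ with
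$$\{\Phi_0<0\}\subset F\subset\{\Phi_0\le0\},\qquad\|T_j(t1_F-\xi)\|_\infty<\varepsilon\quad\text{for all }j.\tag{11}$$
Choose $\eta>0$ so small that $2R\eta<\tau/2$ and
$$\|T_j\zeta\|_\infty<\varepsilon\quad\text{whenever }|\zeta|\le R\text{ and }|\{\zeta\ne0\}\cap\Omega_*|\le2\eta.\tag{12}$$

Take $\varphi_j$ from Lemma 4. For $\delta>0$ put $\tilde\rho_j=\rho_j(1+\delta\varphi_j)$ and $\tilde\Phi=\Phi[\tilde\rho]$. By (11), $(1-2\cdot1_F)\Phi_0\ge0$. Hence, for every $\delta>0$,
$$(1-2\cdot1_F)\tilde\Phi>0\ \text{ on }\Omega_*\text{, outside a set of measure less than }\eta.\tag{13}$$

Fix $\theta>0$ such that $\kappa^2<\lambda\kappa<\kappa^{1/2}$ for all $\lambda\in I=[1-\theta,1+\theta]$. Then fix $\delta$ so small that:

- $\delta\|\varphi_j\|_\infty<\min\{1,\varepsilon/(2C_0)\}$;
- $\kappa^2<\lambda\int|\tilde\rho_j|\,d\sigma_j<\kappa^{1/2}$ for all $\lambda\in I$;
- in the critical case, $(1-\theta)\int\tilde\Phi^-<\alpha<(1+\theta)\int\tilde\Phi^-$;
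- in the remaining case of (P), $\int\tilde\Phi^-<\alpha$.

**Step 3: restoring the normalisations.** Choose $\omega_k\in C(\partial\Omega;[-1,1])$ such that $\omega_k\overset{*}{\rightharpoonup}0$ in $L^\infty(\partial\Omega)$ and $|\omega_k|\to1$ in measure. Continuous $L^1$-approximations of Rademacher functions have these properties.

For large $k$ and every $\lambda\in I$, the function
$$a\longmapsto\lambda\int|\tilde\rho_j|\sqrt{1+a^2\omega_k^2}\,d\sigma_j$$
is strictly increasing on $[0,\infty)$, less than $1$ at $a_-$, and greater than $1$ at $a_+$. So it equals $1$ at a unique point $a_{j,k}(\lambda)\in(a_-,a_+)$, which depends continuously on $\lambda$. The densities
$$\rho^{k,\lambda}_j=\lambda\tilde\rho_j\big(1+\mathrm i\,a_{j,k}(\lambda)\,\omega_k\big)$$
have mass $1$. Since $\tilde\rho_j\omega_k\sigma_j\overset{*}{\rightharpoonup}0$, Lemma 1 gives
$$\sup_{\lambda\in I}\big\|\Phi[\rho^{k,\lambda}]-\lambda\tilde\Phi\big\|_{L^1}\to0.\tag{14}$$

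In the critical case, for large $k$ the intermediate value theorem gives $\lambda_k\in I$ with $\int\Phi[\rho^{k,\lambda_k}]^-=\alpha$. In the other cases put $\lambda_k=1$. Write
$$\rho^k=\rho^{k,\lambda_k},\qquad a_{j,k}=a_{j,k}(\lambda_k),\qquad\Phi_k=\Phi[\rho^k],\qquad F_k=\{\Phi_k<0\}.$$
For large $k$, the pair $(t1_{F_k},t)$ satisfies (K2) and (K3) with $\Phi_k$. By (13) and (14), for large $k$ we also have
$$\big|\Omega_*\cap\big((F_k\triangle F)\cup\{\Phi_k=0\}\big)\big|<2\eta.\tag{15}$$

**Step 4: the new data.** Define
$$\chi_{j,k}=\frac{1+\delta\varphi_j}{|1+\delta\varphi_j|}\cdot\frac{1+\mathrm ia_{j,k}\omega_k}{|1+\mathrm ia_{j,k}\omega_k|},\qquad g^k_j=T_j(t1_{F_k})-\chi_{j,k}\,\hat r_j .$$
The function $\chi_{j,k}$ is continuous and unimodular, so $g^k\in\mathcal G$. Also
$$|\chi_{j,k}-1|\le2\delta|\varphi_j|+a_+<2\varepsilon/C_0 .$$
Since $g_j=T_j\xi-r_j$, estimates (10)–(12) and (15) give $\|g_j^k-g_j\|_\infty\le5\varepsilon$.

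For the data $g^k$, the residual of $t1_{F_k}$ is $\chi_{j,k}\hat r_j$. By (10), it has norm $e_j$ and equals $e_j\rho_j^k/|\rho_j^k|$ on $\{\rho_j^k\ne0\}$. This is (9). By Theorem B, the pair $(t1_{F_k},t)$ is optimal for $g^k$, with multiplier $\rho^k$.

**Step 5: $g^k\in U_\tau$ for large $k$.** Let $(\xi',t')$ be any optimal pair for $g^k$, and put $e'_j=\|T_j\xi'-g_j^k\|_\infty$. Then $t'\le R$, and the pair satisfies (K1)–(K3) with $\rho^k$. By (K2) and (15),
$$\int_{\Omega_*}|\xi'-t'1_{F_k}|\le2R\eta<\tau/2 .$$

In (C) we have $t'=t$. In (P), subtract the identities (9) for the two optimal pairs:
$$T_j(\xi'-t1_{F_k})=(e_j'-e_j)\,\frac{\rho^k_j}{|\rho^k_j|}\quad\text{a.e. on }\{\tilde\rho_j\ne0\}.$$
Multiply by $\overline{\tilde\rho_j}\,\omega_k$, integrate, and take imaginary parts:
$$\operatorname{Im}\int T_j(\xi'-t1_{F_k})\,\overline{\tilde\rho_j}\,\omega_k\,d\sigma_j=(e'_j-e_j)\int\frac{|\tilde\rho_j|\,a_{j,k}\,\omega_k^2}{\sqrt{1+a_{j,k}^2\omega_k^2}}\,d\sigma_j .$$

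The functions $T_j(\xi'-t1_{F_k})$ lie in a fixed compact subset of $C(\partial\Omega)$. So the left side tends to $0$ as $k\to\infty$, uniformly over optimal pairs. The integral on the right stays bounded away from $0$, because $a_-<a_{j,k}<a_+$ and $|\omega_k|\to1$ in measure. Therefore $e_j'-e_j\to0$ uniformly.

The two pairs have the same cost, so
$$\alpha(t'-t)=-\sum_j(e'_j-e_j)\to0$$
uniformly as well. Thus, in both regimes and for large $k$, we have $Q_{t,F_k}<\tau$ at every optimal pair for $g^k$. Hence $g^k\in U_\tau$, and $\|g^k-g\|\le5N\varepsilon$. ∎

**Proof of parts 1 and 2.** By Baire's theorem, $\bigcap_kU_{1/k}$ is a dense $G_\delta$ set. Let $g$ belong to it.

For every $\tau>0$, any two optimal pairs satisfy
$$|t-t'|<2\tau,\qquad\int_{\Omega_*}|\xi-\xi'|<2\tau(1+|\Omega|).$$
Each of them also satisfies $\int_{\Omega_*}\min(\xi,t-\xi)<\tau$. Letting $\tau\to0$ proves part 1.

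So $Q_{t,E}$ vanishes at all optimal pairs. By Lemma 2 and the continuity of $Q_{t,E}$, we get $Q_{t,E}(\hat\xi_p,t_p)\to0$ along the whole family. The $\hat\xi_p$ are uniformly bounded, so the truncation estimate gives $\xi_p\to t1_E$ in every $L^q(\Omega_*)$, $q<\infty$. In (P), identity (8) shows that $\xi_p=0$ outside $\Omega_*$. The states converge by Section 2.

**Proof of part 3.** We use Mazur's argument for generic differentiability. The function $m(g)=m_\infty$ is convex and $1$-Lipschitz on $\mathcal G$. For $h\in C(\partial\Omega;\mathbb C)^N$ let
$$V_h=\Big\{g:\ \inf_{s>0}\frac{m(g+sh)+m(g-sh)-2m(g)}{s}=0\Big\}.$$
This set is $G_\delta$. It is dense because a convex function on a line is differentiable outside a countable set.

Let $\nu$ be the projection of a multiplier for $g$. The second inequality in (7) gives
$$m(g+sh)\ge m(g)-s\sum_j\langle\nu_j,h_j\rangle\qquad(s\in\mathbb R).$$
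So for $g\in V_h$, the number $\sum_j\langle\nu_j,h_j\rangle$ is the same for all multipliers.

Intersect $\bigcap_kU_{1/k}$ with the sets $V_h$, for $h$ in a countable dense subset of $C(\partial\Omega;\mathbb C)^N$. On the resulting dense $G_\delta$ set, $\nu$ is unique. Part 3 now follows from Theorem B(2). ∎

## 6. Proof of Theorem D

Every smooth $w$ occurs in the model of [K1]. Take $\mathrm A$, $\mathrm K$ and $\mathrm M$ to be identity matrices, with sources $S=-\Delta w+w$ and $s=\partial_{\mathrm n}w+w$.

**Part 1.** Divergence of best $L^p$ approximations as $p\to\infty$ is a known phenomenon in approximation theory [D]. We produce it for the present problem by stacking thin spikes.

The function $v_0=3-|x|^2+\frac{x_1}2(2-|x|^2)$ satisfies the Robin condition. Put
$$w=-\Delta v_0+v_0=2n+3-|x|^2+\tfrac{x_1}{2}(2n+6-|x|^2)\ge n-1 .$$
Then $T1=2+x_1/2$, and $T$ preserves order by the maximum principle.

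Let $\alpha=2$, and let $g\ge3$ be real and continuous. For $(\xi,t)\in\mathcal A$,
$$J(\xi,t)\ge H(t):=\max_{\partial\Omega}\,(g-tx_1/2),$$
with equality if $\xi\equiv t\le1$. This has two consequences.

- (a) If $g$ attains its maximum at a point with $x_1<0$, then $H(t)>H(0)$ for $t>0$. So every optimal height is $0$.
- (b) If $g-x_1/2$ attains its maximum at a point with $x_1>0$, then $H(t)>H(1)$ for $t<1$. So every optimal height is at least $1$.

Fix $x^0\in\partial\Omega$ with $x^0_1=0$. Put $h_k=5-2^{1-k}$, $g^0\equiv3$, and
$$g^k=(1-\chi_k)g^{k-1}+\chi_k\big(h_k-(-1)^kx_1\big)\qquad(k\ge1).$$
Here $\chi_k\in C(\partial\Omega;[0,1])$ equals $1$ near $x^0$ and is supported in a small cap around $x^0$. If the caps are small enough, induction gives
$$g^k\ge3,\qquad g^k(x^0)=h_k,\qquad g^k+|x_1|/2<h_{k+1},\qquad\|g^k-g^{k-1}\|_\infty\le2^{2-k}.$$

For even $k$, we have $g^k\le h_k$ on $\{x_1\ge0\}$, while $g^k>h_k$ somewhere. So (a) applies. For odd $k$, we have $g^k-x_1/2\le h_k$ on $\{x_1\le0\}$, while $g^k-x_1/2>h_k$ somewhere. So (b) applies.

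Once $g^k$ is chosen, Lemma 2 provides $p_k\ge k$ and $\delta_k>0$ with the following property. Every $\eta$ that minimises $J_{p_k}$ for the data $g^k$ to within $\delta_k$ satisfies
$$\|\eta\|_{(p_k)}<\tfrac14\quad(k\text{ even}),\qquad\|\eta\|_{(p_k)}>\tfrac34\quad(k\text{ odd}).$$
At each later stage $l$, take the cap so small that also $\|g^l-g^{l-1}\|_{p_k}\le2^{-l}\delta_k$ for all $1\le k<l$.

The uniform limit $g=\lim g^k$ is continuous, and $\|g-g^k\|_{p_k}\le\delta_k/2$. So the minimiser $\xi_{p_k}$ for $g$ is a $\delta_k$-minimiser for $g^k$. Therefore $t_{p_k}<1/4$ for even $k$, and $t_{p_k}>3/4$ for odd $k$. By Theorem C, $\int\xi_p-t_p|E|\to0$ with $|E|>0$. Hence $\int\xi_p$ has no limit.

**Part 2.** Let $w=\zeta+\mathrm i$, where $\zeta\ge0$ is smooth and vanishes exactly on $\overline{B_{1/2}}$. Let $\xi_0=1/2$ on $B_{1/2}$ and $\xi_0=1$ elsewhere, and put $g=T\xi_0$.

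The function $\psi[\sigma_1]$ is real, radial and positive. Put $\alpha_0=\int\zeta\,\psi[\sigma_1]>0$. For $0<\alpha\le\alpha_0$, the constant density $-\alpha/\alpha_0$ has switching function $\Phi=-(\alpha/\alpha_0)\,\zeta\,\psi[\sigma_1]$. It satisfies (K1)–(K3) with the pair $(\xi_0,1)$, which is therefore optimal.

For real $\varphi\in C_c^\infty(B_{1/2})$ we have $G\big((-\Delta\varphi+\varphi)w\big)=\mathrm i\varphi$, which has zero trace. So $\xi_0-\Delta\varphi+\varphi$ is also a minimiser whenever $|-\Delta\varphi+\varphi|\le1/2$.

**Part 3.** Take $w$ as in Part 1, $\alpha=3$ and $g=3-|x-x^0|$. Since $\|T\xi\|_\infty\le\frac52\|\xi\|_\infty$, we have $m_\infty=\|g\|_\infty=3$. On the other hand,
$$\|g\|_p^p\le3^p\int e^{-p|x-x^0|/3}\,d\sigma_1\le C\,3^pp^{1-n}.$$
Since $m_p\le J_p(0)\le\|g\|_p+4/p$, it follows that
$$m_\infty-m_p\ge\big(3(n-1)+o(1)\big)\frac{\log p}{p}.\qquad∎$$

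## References

- [AE] V. Adolfsson, L. Escauriaza, *$C^{1,\alpha}$ domains and unique continuation at the boundary*, Comm. Pure Appl. Math. 50 (1997), 935–969.
- [BP] A. Bressan, B. Piccoli, *A Baire category approach to the bang-bang property*, J. Differential Equations 116 (1995).
- [ChK] W. Chang, N. Katzourakis, *Generalised higher order vectorial $\infty$-eigenvalue problems*, arXiv:2608.10531.
- [ClK] E. Clark, N. Katzourakis, *On isosupremic vectorial minimisation problems in $L^\infty$ with general nonlinear constraints*, arXiv:2202.12005.
- [CIK] C. Clason, K. Ito, K. Kunisch, *Minimal invasion: an optimal $L^\infty$ state constraint problem*, ESAIM Math. Model. Numer. Anal. 45 (2011), 505–522.
- [D] J. Descloux, *Approximations in $L^p$ and Chebyshev approximations*, J. Soc. Indust. Appl. Math. 11 (1963).
- [DH] K. Deckelnick, M. Hinze, *A note on the approximation of elliptic control problems with bang-bang controls*, Comput. Optim. Appl. 51 (2012).
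- [DW] A. Domínguez Corella, G. Wachsmuth, *Stability and genericity of bang-bang controls in affine problems*, SIAM J. Control Optim. 62 (2024); arXiv:2307.05418.
- [GR] T. Grund, A. Rösch, *Optimal control of a linear elliptic equation with a supremum norm functional*, Optim. Methods Softw. 15 (2001), 299–329.
- [H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.
- [K1] N. Katzourakis, *A minimisation problem in $L^\infty$ with PDE and unilateral constraints*, ESAIM Control Optim. Calc. Var. 26 (2020); arXiv:1812.10093.
- [K2] N. Katzourakis, *Inverse optical tomography through PDE constrained optimisation in $L^\infty$*, SIAM J. Control Optim. 57 (2019); arXiv:1812.10319.
- [L] Z. Li, *Unique continuation for Robin problems with non-smooth potentials*, arXiv:2304.04342.
- [LW] Z. Li, W. Wang, *Quantitative unique continuation for Robin boundary value problems on $C^{1,1}$ domains*, arXiv:2111.01766.
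- [N] R. Nittka, *Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains*, J. Differential Equations 251 (2011); arXiv:0906.5285.
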